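\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\overline{\mathbb{R}^{n+1}_+}}
\newcommand{\Sh}{\widehat\Sigma}
\newcommand{\PP}{\mathcal P}
\newcommand{\bt}{\mathbf b_\theta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}
\title[The capillary Minkowski inequality]{The capillary Minkowski inequality\\ without star-shapedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the star-shapedness assumption from the Minkowski-type inequality of Wang, Weng and Xia for capillary hypersurfaces in a half-space, in three settings. In every dimension and for every contact angle $\theta\in(0,\pi)$, the sharp inequality holds for outward minimizing hypersurfaces, and for mean convex hypersurfaces which enclose a fixed fraction of a spherical cap containing them. In $\R^3$, for $\theta\in(0,\pi/2]$, it holds for all mean convex capillary surfaces, of any topology. In each case only spherical caps give equality.
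\end{abstract}
\maketitle

\section{Introduction}

Let $\X=\{x_{n+1}\ge0\}$, $n\ge2$, let $\Pi$ be its boundary, and put $e:=(0,\dots,0,-1)$. By a \emph{capillary hypersurface} with contact angle $\theta\in(0,\pi)$ we mean a smooth, compact, connected, embedded hypersurface $\Sigma\subset\X$ with $\Sigma\cap\Pi=\partial\Sigma\neq\emptyset$ and $\ip{\nu}{e}=-\cos\theta$ along $\partial\Sigma$. Here $\nu$ is the unit normal pointing out of the compact region $\Sh$ enclosed by $\Sigma$ and $\Pi$. We write $\widehat{\partial\Sigma}:=\Sh\cap\Pi$, and $H$ is the sum of the principal curvatures. The model examples are the spherical caps $\mathcal C_{\theta,r}:=\partial(rW)\cap\X$ and their horizontal translates, where
\[
W:=\{x\in\R^{n+1}:|x-\cos\theta\, e|\le1\}.
\]
Let $\bt:=|W\cap\X|$ and $\omega:=(n+1)\bt$.

Wang, Weng and Xia \cite[Theorem 1.2]{WWX} used a flow of inverse mean curvature type to prove that every star-shaped and mean convex capillary hypersurface satisfies
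\begin{equation}\label{mink}
\int_\Sigma H\,dA\ \ge\ n\,\omega^{\frac1n}\big(|\Sigma|-\cos\theta\,|\widehat{\partial\Sigma}|\big)^{\frac{n-1}{n}}+\sin\theta\cos\theta\,|\partial\Sigma| .
\end{equation}
They expected mean convexity alone to suffice, and suggested a capacity method. Our purpose is to prove \eqref{mink} without star-shapedness.

The support function of $W$ is $F(\xi):=|\xi|+\cos\theta\ip{\xi}{e}$. For a bounded set $G\subset\X$ of finite perimeter and a compact set $E\subset\X$, define
\[
P(G):=\int_{\partial^*G\setminus\Pi}F(\nu_G)\,dA,\qquad \PP(E):=\inf\{P(G):|E\setminus G|=0\}.
\]
Then $P(\Sh)=|\Sigma|-\cos\theta|\widehat{\partial\Sigma}|$ is the capillary area. We call $\Sigma$ \emph{outward minimizing} if $P(\Sh)=\PP(\Sh)$. Such a hypersurface is mean convex, by the first variation. Every star-shaped mean convex capillary hypersurface is outward minimizing (see Section \ref{sec2}), so our first result contains \cite[Theorem 1.2]{WWX}.

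\begin{thm}\label{thmA}
Let $n\ge2$ and $\theta\in(0,\pi)$. Every capillary hypersurface satisfies
\begin{equation}\label{ext}
\int_\Sigma H_+\big(1+\cos\theta\ip{\nu}{e}\big)\,dA\ \ge\ n\,\omega^{\frac1n}\,\PP(\Sh)^{\frac{n-1}{n}},\qquad H_+:=\max\{H,0\}.
\end{equation}
If $\Sigma$ is outward minimizing, then \eqref{mink} holds, with equality if and only if $\Sigma$ is a capillary spherical cap.
\end{thm}

For surfaces with a non-obtuse contact angle we confirm the expectation of \cite{WWX} in full.

\begin{thm}\label{thmB}
Let $n=2$ and $\theta\in(0,\pi/2]$. Every mean convex capillary surface satisfies
\[
\int_\Sigma H\,dA-\sin\theta\cos\theta\,|\partial\Sigma|\ \ge\ 2\sqrt{\pi(1-\cos\theta)^2(2+\cos\theta)\big(|\Sigma|-\cos\theta\,|\widehat{\partial\Sigma}|\big)},
\]
with equality if and only if $\Sigma$ is a capillary spherical cap.
\end{thm}

In all dimensions and for all angles, the minimizing property can be replaced by a condition on the enclosed volume.

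\begin{thm}\label{thmC}
Let $n\ge2$, $\theta\in(0,\pi)$, and let $\Sigma$ be a mean convex capillary hypersurface. Suppose that $\Sh\subset x_0+\rho W$ for some $x_0\in\Pi$ and $\rho>0$, and that
\[
|\Sh|\ \ge\ \Big(1-\frac1n\Big)^{n+1}\bt\,\rho^{n+1}.
\]
Then \eqref{mink} holds, with equality if and only if $\Sigma$ is a capillary spherical cap.
\end{thm}

The fraction $(1-\frac1n)^{n+1}$ equals $1/8$ for $n=2$ and is less than $0.37$ for every $n$.

For closed hypersurfaces, the star-shaped case is due to Guan--Li \cite{GL}. The outward minimizing case is due to Huisken, by the weak inverse mean curvature flow \cite{HI}; see \cite{GL,FS}. Agostiniani--Fogagnolo--Mazzieri \cite{AFM} proved the closed analogue of \eqref{ext}, with $|H|$ in place of $H_+$, by nonlinear potential theory, and Xia--Yin \cite{XY} treated the anisotropic case. Very recently the inequality was proved for all closed mean convex surfaces in $\R^3$, independently by Li--Li \cite{LL}, Fogagnolo--Mazzieri \cite{FM} and Luo--Wei \cite{LW}. By reflection, the closed results cover $\theta=\pi/2$; see also \cite{Cruz} for free boundaries in cones. For other angles reflection creates an edge, and to our knowledge \eqref{mink} was known only in the convex case \cite{WWX2,HWYZ,MWWX} and the star-shaped case \cite{WWX}.

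We do not prove \eqref{mink} for all mean convex hypersurfaces when $n\ge3$, where the closed analogue is open as well \cite{FM}. Nor do we prove it for all mean convex surfaces when $\theta>\pi/2$. Remark \ref{obtuse} explains what our argument gives in that range.

To prove Theorem \ref{thmA}, we differentiate a Brunn--Minkowski-type inequality for $\PP$. That inequality is the limit as $p\to1$ of one for a $p$-capacity with a capillary Neumann condition, so no regularity is needed at the corner $\partial\Sigma$. The comparison of level sets behind it goes back to Borell \cite{Bor} and Colesanti--Salani \cite{CS} for convex bodies. The inequality for the usual $p$-capacity of arbitrary compact sets is due to Akman \cite{Ak}.

For Theorems \ref{thmB} and \ref{thmC} we follow the scheme of \cite{FM,LW}: dilations control the area lost in passing to a minimizing hull. In $\R^3$ those papers conclude with Topping's mean width estimate \cite{Top} and Linhart's circumradius estimate \cite{Lin}. We prove capillary versions of both, the former by a concavity argument based on the Gauss--Bonnet formula.

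Section \ref{sec2} deals with minimizing hulls. Section \ref{sec3} contains the potential theory and the proof of Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{sec4}.

\section{Minimizing hulls and first variation}\label{sec2}

\subsection{The capillary area}
The origin is an interior point of $W$. Let $N$ be the gauge function of $W$, so that $W=\{N\le1\}$. Then
\[
\nabla F(\xi)=\frac{\xi}{|\xi|}+\cos\theta\, e,\qquad F(\nabla N)=1,\qquad \nabla F(\nabla N(x))=\frac{x}{N(x)}.
\]
Put $\tau(\xi):=\ip{\xi}{e}+\cos\theta|\xi|$. This function is positively homogeneous and vanishes on $\nu$ along $\partial\Sigma$. Moreover,
\begin{equation}\label{tau}
s\mapsto\tau(\xi+se)\text{ is strictly increasing, and }\tau(\nabla N(z))\text{ has the sign of }\ip{z}{e}.
\end{equation}
With $\mathbb S_\theta:=\{\xi\in\mathbb S^n:\tau(\xi)\le0\}$ we have $\omega=P(W\cap\X)=\int_{\mathbb S_\theta}F$. Integrating $\dive_\Sigma e^T=-H\ip{\nu}{e}$ gives
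\[
M(\Sigma):=\int_\Sigma HF(\nu)\,dA=\int_\Sigma H\,dA-\sin\theta\cos\theta|\partial\Sigma| .
\]
Hence \eqref{mink} reads $M(\Sigma)\ge n\omega^{1/n}P(\Sh)^{(n-1)/n}$.

The functional $P$ is lower semicontinuous and submodular, that is,
\[
P(G\cup G')+P(G\cap G')\le P(G)+P(G').
\]
If a Lipschitz vector field $Z$ takes values in $W$ on $\overline G$, the divergence theorem yields
\begin{equation}\label{cal}
\int_G\dive Z\le P(G)+\int_{\partial^*G\cap\Pi}\ip{Z}{e},\quad\text{with equality if }Z=\nabla F(\nu_G)\text{ on }\partial^*G\setminus\Pi .
\end{equation}
A $0$-homogeneous singularity of $Z$ at the origin is harmless.

Suppose that $\Sigma$ is mean convex and star-shaped about $0\in\Pi$. The field $Z(\lambda x):=\nabla F(\nu(x))$, for $x\in\Sigma$ and $\lambda>0$, is tangent to $\Pi$ and has divergence $H/\lambda\ge0$. By \eqref{cal}, $\Sigma$ is outward minimizing. In particular the caps are, so submodularity gives $P(G\cap RW)\le P(G)$ for all $G$ and $R>0$. It follows that the infimum defining $\PP(E)$ is attained.

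For an arbitrary capillary $\Sigma$, we fix a smooth $W$-valued field $Z_\Sigma$, tangent to $\Pi$, with
\[
Z_\Sigma=\nabla F(\nu)\quad\text{and}\quad\dive Z_\Sigma=H\qquad\text{on }\Sigma.
\]
To construct it, take a field tangent to $\Pi$ and transversal to $\Sigma$, extend $\nu$ to be constant along its flow lines, add $\cos\theta\,e$, and cut off.

For a smooth field $Y$ tangent to $\Pi$, with flow $\Phi_t$, write $\delta P_G(Y):=\frac{d}{dt}\big|_{t=0}P(\Phi_tG)$. The capillary condition gives $\delta P_{\Sh}(Y)=\int_\Sigma H\ip{Y}{\nu}$.

\subsection{The first variation of the hull}
Fix a set $G_*\supset\Sh$ with $P(G_*)=\PP(\Sh)$. We use no regularity of $G_*$.

\begin{prop}\label{hull}
There is a measurable function $H_*$ on $\Sigma$, with $0\le H_*\le H_+$, such that
\[
\delta P_{G_*}(Y)=\int_\Sigma H_*\ip{Y}{\nu}\,dA
\]
for all smooth $Y$ tangent to $\Pi$.
\end{prop}

\begin{proof}
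Suppose first that $\ip{Y}{\nu}>0$ on $\Sigma$, and let $t>0$ be small. Then $\Phi_tG_*\supset\Sh$, so $\delta P_{G_*}(Y)\ge0$.

Next put $G_t:=\Phi_{-t}G_*$, which contains $\Phi_{-t}\Sh$. Minimality, submodularity and \eqref{cal} give
\[
P(G_*)\le P(G_t\cup\Sh)\le P(G_t)+P(\Sh)-P(G_t\cap\Sh)\le P(G_t)+\int_{\Sh\setminus\Phi_{-t}\Sh}(\dive Z_\Sigma)_+ .
\]
Dividing by $t$ and letting $t\to0$, we obtain
\[
0\le\delta P_{G_*}(Y)\le\int_\Sigma H_+\ip{Y}{\nu}\,dA .
\]
By adding $\varepsilon Z_\Sigma$ to $Y$, this extends to all $Y$ with $\ip{Y}{\nu}\ge0$ on $\Sigma$. Hence the linear functional $\delta P_{G_*}(Y)$ depends only on $\ip{Y}{\nu}|_\Sigma$, which can be any smooth function. The Riesz and Radon--Nikodym theorems finish the proof.
\end{proof}

From now on we write
\[
M_*:=\int_\Sigma H_*F(\nu)\,dA,\qquad E_r:=(\Sh+rW)\cap\X,\qquad f(r):=\PP(E_r)\quad(r\ge0).
\]
The function $f$ is nondecreasing, and convexity gives $E_{r+s}=(E_r+sW)\cap\X$.

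\begin{lem}\label{deriv}
$\displaystyle\limsup_{r\to0+}\frac{f(r)-f(0)}{r}\le M_*$.
\end{lem}

\begin{proof}
Let $Y=(1+\varepsilon)Z_\Sigma$. Choose a smooth function $\psi$ with $\Sh=\{\psi\le0\}\cap\X$, with $\psi<0$ on $\Sh\setminus\Sigma$, and with $\nabla\psi=\nu$ on $\Sigma$. If $x\in\Sh$, $z\in W$ and $x+rz\in\X$, then
\[
\psi\big(\Phi_{-r}(x+rz)\big)\le\psi(x)+r\big(F(\nabla\psi)-\ip{\nabla\psi}{Y}\big)(x)+Cr^2 .
\]
The bracket equals $-\varepsilon F(\nu)$ on $\Sigma$, so the right-hand side is negative on $\Sh$ for small $r$. Thus $E_r\subset\Phi_r\Sh\subset\Phi_rG_*$, and Proposition \ref{hull} gives
\[
f(r)\le f(0)+r(1+\varepsilon)M_*+o(r).\qedhere
\]
\end{proof}

\section{Capillary potentials and outward minimizing hypersurfaces}\label{sec3}

\subsection{Capillary potentials}
Let $1<p<n+1$ and $m:=\frac{n+1-p}{p-1}$. For $E=E_r$, $r\ge0$, set
\[
\Capa_p(E):=\inf\Big\{\int_{\X}F(-\nabla u)^p:\ u\in C_c^\infty(\R^{n+1}),\ u\ge1\text{ on }E\Big\}.
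\]
The infimum is attained in the homogeneous Sobolev space by the \emph{potential} $u$ of $E$. It satisfies $0\le u\le1$, $u=1$ on $E$, and, weakly outside $E$,
\begin{equation}\label{pde}
\dive\mathbf a(-\nabla u)=0,\qquad\ip{\mathbf a(-\nabla u)}{e}=0\ \text{ on }\Pi,\qquad\text{where }\mathbf a:=F^{p-1}\nabla F .
\end{equation}
We use the following standard facts.
\begin{itemize}
\item The comparison principle holds for \eqref{pde}, since $\mathbf a$ is strictly monotone.
\item The even reflection of $u$ is a quasi-minimizer of the $p$-energy outside the reflected set, and $E$ has uniformly positive density at its points. Hence $u$ is continuous on $\X$ and obeys the strong maximum and minimum principles outside $E$ \cite[Chapter 7]{Giu}.
\item Bounded solutions of \eqref{pde} satisfy local $C^{1,\alpha}$ estimates up to $\Pi$ \cite{Lieb}. By Schauder theory they are smooth up to $\Pi$ wherever the gradient does not vanish.
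\end{itemize}

The function $\Gamma:=N^{-m}$ has $\mathbf a(-\nabla\Gamma)=m^{p-1}N^{-n-1}x$, so it solves \eqref{pde} away from $0$. For $x\in\X$, the translate $\Gamma(\cdot-x)$ is a subsolution away from $x$, because $\ip{y-x}{e}\ge0$ for $y\in\Pi$. Define $\rho_p(E)$ by
\[
\Capa_p(E)=m^{p-1}\omega\,\rho_p(E)^{n+1-p}.
\]
The next lemma is proved by the blow-down argument of \cite{KV}.

\begin{lem}\label{asym}
$u(x)/\Gamma(x)\to\rho_p(E)^m$ as $|x|\to\infty$.
\end{lem}

\begin{proof}
By comparison, $u/\Gamma$ lies between two positive constants near infinity. Choose $x_j\to\infty$ realizing $\gamma:=\liminf u/\Gamma$, and put $R_j=N(x_j)$. A subsequence of $R_j^mu(R_j\,\cdot)$ converges in $C^1_{\rm loc}(\X\setminus\{0\})$ to a solution $U\ge\gamma\Gamma$, with equality at some point.

At any point of equality we have $\nabla U=\gamma\nabla\Gamma\neq0$. On $\Pi$ this holds because the boundary condition determines the normal derivative from the tangential ones. Near such a point, $U-\gamma\Gamma$ solves a linear uniformly elliptic equation, so it vanishes there by the strong maximum principle or the Hopf lemma. Hence $U\equiv\gamma\Gamma$. Comparison outside $R_jW$ now gives $u/\Gamma\to\gamma$.

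Finally, let $\eta$ be a cut-off function equal to $1$ near $E$. Testing \eqref{pde} with $u-\eta$ gives
\[
\Capa_p(E)=\int\ip{\mathbf a(-\nabla u)}{-\nabla\eta}.
\]
Taking $\eta=\eta_0(\cdot/R_j)$ and passing to the limit, we find $\Capa_p(E)=(\gamma m)^{p-1}\omega$.
\end{proof}

Put $v:=u^{-1/m}\ge1$, so that $v/N\to1/\rho_p(E)$ at infinity. Outside $E$ we have $\tau(\nabla v)=0$ on $\Pi$. At points where $\nabla v\ne0$, equation \eqref{pde} takes the two equivalent forms
\begin{equation}\label{veq}
\mathcal A(\nabla v):D^2v=\frac{nF(\nabla v)^2}{v},\qquad \mathcal A(\nabla v):D^2\log v=(n+1-p)F(\nabla\log v)^2 .
\end{equation}
Here $\mathcal A:=F\,D^2F+(p-1)\nabla F\otimes\nabla F$ is positive definite and $0$-homogeneous, and
\[
\mathcal A(q):q\otimes q=(p-1)F(q)^2.
\]
Positive multiples of $N$ satisfy \eqref{veq} on $\R^{n+1}\setminus\{0\}$.

\subsection{A Brunn--Minkowski-type inequality}

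\begin{prop}\label{BMp}
For $r>0$ we have $\rho_p(E_r)\ge\rho_p(\Sh)+r$.
\end{prop}

\begin{proof}
Let $v$ and $v_r$ correspond to $\Sh$ and $E_r$, and put $w:=N/r$. By comparison, $v_r\le v$. Also $\{v=1\}=\Sh$, since the complement of $\Sh$ in $\X$ is connected. We claim that
\begin{equation}\label{two}
v_r(y)\le\max\{v(x),\,w(y-x)\}\qquad\text{for all }x,y\in\X .
\end{equation}
The proposition follows from this and Lemma \ref{asym}, on taking $y=x+rv(x)x/N(x)$ and $|x|\to\infty$.

Fix $\beta>1$, and consider $\log v_r(y)-\beta\log t$ on the set
\[
\{(x,y,t):\ x,y\in\X,\ v(x)\le t,\ w(y-x)\le t\}.
\]
Since $v$ and $v_r$ grow linearly, a maximum is attained at some $(x,y,t)$. It suffices to show that this maximum is not positive. Suppose it is, and write $z=y-x$.

\emph{Step 1: both constraints are active, and $\nabla v_r(y)\neq0$.}
We have $v_r(y)>t^\beta\ge1$, so $y\notin E_r$. This forces $t>1$, for otherwise $x\in\Sh$ and $y\in E_r$.

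The point $y$ maximizes $v_r$ on the convex set $(x+rtW)\cap\X$, while $v_r(x)\le t<v_r(y)$. By the strong maximum principle, $v_r<v_r(y)$ wherever $w(\cdot-x)<t$. Hence $w(z)=t$, and this holds for every maximizer. It follows that $v(x)=t$, since otherwise we could move $x$ slightly towards $y$. In particular, $x\notin\Sh$.

Let $u_r$ be the potential of $E_r$. For small $\varepsilon>0$, the subsolution
\[
u_r(y)+\varepsilon\big(\Gamma(\cdot-x)-(rt)^{-m}\big)
\]
lies below $u_r$ on $\{t/2\le w(\cdot-x)\le t\}\cap\X$, by comparison. The two functions agree at $y$. Differentiating along the segment from $y$ to $x$ gives $\nabla v_r(y)\ne0$.

\emph{Step 2: first order conditions.}
All constraints become strict if we increase $t$ and move $x$ and $y$ upwards by the same, much smaller, amount. So the multiplier rule applies. There are $\mu_1,\mu_2,k_1,k_2\ge0$, with $k_1=0$ unless $x\in\Pi$ and $k_2=0$ unless $y\in\Pi$, such that
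\[
\nabla\log v_r(y)=\mu_2\nabla w(z)+k_2e,\qquad\mu_1\nabla v(x)=\mu_2\nabla w(z)-k_1e,\qquad\mu_1+\mu_2=\beta/t .
\]
If $y\in\Pi$, then $\ip{z}{e}\ge0$, and \eqref{tau} with the boundary condition gives
\[
0=\tau(\mu_2\nabla w(z)+k_2e)\ge\mu_2\tau(\nabla w(z))\ge0 .
\]
Thus $k_2=0$ in all cases, and $\mu_2>0$ by Step 1. We also see that $y\in\Pi$ implies $\ip{z}{e}=0$.

If $x\in\Pi$, then $\ip{z}{e}\le0$, and in the same way
\[
0=\tau(\mu_2\nabla w(z)-k_1e)\le\mu_2\tau(\nabla w(z))\le0 .
\]
So $k_1=0$ and $\ip{z}{e}=0$.

Therefore $x$ and $y$ lie either both on $\Pi$ or both off $\Pi$. Moreover, there are $\lambda\in(0,1)$ and $q\neq0$ with
\[
\lambda\nabla v(x)=(1-\lambda)\nabla w(z)=q,\qquad\nabla\log v_r(y)=\beta q/t .
\]
In particular, $v$ is smooth near $x$ and $v_r$ is smooth near $y$.

\emph{Step 3: second order conditions.}
For small $\zeta$ with $y+\zeta\in\X$, put $x'=x+\lambda\zeta+kz$, where $k=O(|\zeta|^2)$ is a scalar. By Step 2, $x'\in\X$. Up to $o(|\zeta|^2)$,
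\begin{align*}
v(x')&=t+\ip{q}{\zeta}+\tfrac12\lambda^2D^2v(\zeta,\zeta)+\tfrac{k}{\lambda}\ip{q}{z},\\
w(y+\zeta-x')&=t+\ip{q}{\zeta}+\tfrac12(1-\lambda)^2D^2w(\zeta,\zeta)-\tfrac{k}{1-\lambda}\ip{q}{z}.
\end{align*}
Since $\ip{q}{z}=(1-\lambda)t>0$, we can choose $k$ so that the right-hand sides agree. Their common value is $t+\ip{q}{\zeta}+\frac12B(\zeta,\zeta)$, where
\[
B:=\lambda^3D^2v(x)+(1-\lambda)^3D^2w(z).
\]
Maximality now yields
\[
D^2\log v_r(y)\le\beta\Big(\frac Bt-\frac{q\otimes q}{t^2}\Big).
\]
This also holds when $y\in\Pi$, because a quadratic form is determined by its values on a half-space.

By \eqref{veq}, $\mathcal A(q):B=nF(q)^2/t$. Contracting the last inequality with $\mathcal A(q)$ gives
\[
(n+1-p)\beta^2\le(n+1-p)\beta,
\]
which contradicts $\beta>1$. Letting $\beta\to1$ proves \eqref{two}.
\end{proof}

\begin{prop}\label{BM}
For $r>0$ we have $f(r)^{1/n}\ge f(0)^{1/n}+r\omega^{1/n}$. Consequently,
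\begin{equation}\label{Mstar}
M_*\ge n\,\omega^{\frac1n}\,\PP(\Sh)^{\frac{n-1}n}.
\end{equation}
\end{prop}

\begin{proof}
Choose $R$ with $\Sh\subset RW$. The potential $u$ of $\Sh$ satisfies $u\le(N/R)^{-m}$, so $(u-2^{-m})_+$ is supported in $2RW$. The coarea formula and H\"older's inequality give
\[
(1-2^{-m})f(0)\le\int_{2RW\cap\X}F(-\nabla u)\le\Capa_p(\Sh)^{1/p}\,|2RW|^{1-1/p}.
\]
Hence $\liminf_{p\to1}\Capa_p(\Sh)\ge f(0)$.

Next let $0<s<r$, and let $G$ realize $f(r)$. Take a mollifier $\eta$ supported in $(r-s)W\cap\R^{n+1}_+$, and put $\phi(x):=\int\mathbf 1_G(x+y)\eta(y)\,dy$. Then $\phi=1$ on $E_s$, and the convexity of $F$ gives $\int_{\X}F(-\nabla\phi)\le P(G)$. Hence $\limsup_{p\to1}\Capa_p(E_s)\le f(r)$.

Since $m^{p-1}\to1$, Proposition \ref{BMp} gives $f(r)^{1/n}\ge f(0)^{1/n}+s\omega^{1/n}$. Now let $s\to r$. Inequality \eqref{Mstar} then follows from Lemma \ref{deriv}.
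\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $H_*\le H_+$, inequality \eqref{Mstar} implies \eqref{ext}. This gives \eqref{mink} for outward minimizing $\Sigma$, and caps give equality.

Conversely, let $\Sigma$ be outward minimizing and satisfy equality. Write $P(\Sh)=\omega R^n$, so that $M(\Sigma)=n\omega R^{n-1}$. We use the Gauss map in the manner of Almgren \cite{Alm}.

Let $\phi\ge0$ be smooth with compact support in $\{H>0\}\setminus\partial\Sigma$, and put $\Sigma_s:=\{x-s\phi\nu\}$. We first check that $\Sigma_s$ is outward minimizing for small $s>0$. Let $G\supset\Sh_s$. Since $\Sigma$ is outward minimizing, submodularity gives $P(G)\ge P(G\cap\Sh)$. The field $Z_{\Sigma_s}$ can be chosen to depend smoothly on $s$, and then it has positive divergence on $\Sh\setminus\Sh_s$. So \eqref{cal} gives $P(G\cap\Sh)\ge P(\Sh_s)$.

Thus \eqref{mink} holds for $\Sigma_s$, with equality at $s=0$. Let $A$ be the second fundamental form. At $s=0$, the derivatives of $M$ and $P$ are $-\int(H^2-|A|^2)\phi$ and $-\int H\phi$. Therefore
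\[
H^2-|A|^2\le\frac{n-1}{R}H\qquad\text{on }\{H>0\}.
\]

Let $C\subset\Sigma$ be the closed set of points whose tangent plane supports $\Sh$. On $C$ we have $A\ge0$. The last display and the Newton--Maclaurin inequalities then show that the Gauss--Kronecker curvature satisfies $K\le R^{1-n}H/n$ on $C$.

At a point of $\Sh\cap\Pi$, every outer normal $\xi$ of $\Sh$ is a nonnegative combination of $e$ and, on $\partial\Sigma$, of $\nu$. So it satisfies $\tau(\xi)\ge0$ by \eqref{tau}. Hence, if $\tau(\xi)<0$, the maximum of $\ip{\cdot}{\xi}$ on $\Sh$ is attained on $\Sigma\setminus\partial\Sigma$. It follows that $\nu(C)\supset\mathbb S_\theta$, and
\[
\omega\le\int_CKF(\nu)\le\frac{R^{1-n}}{n}\int_CHF(\nu)\le\frac{R^{1-n}}nM(\Sigma)=\omega .
\]
Consequently $\{H>0\}\subset C$, and on $\{H>0\}$ we have $R^{1-n}H/n=K\le(H/n)^n$. This means $H\ge n/R$ on $\{H>0\}$.

The nonempty set $\{H>0\}$ is therefore both open and closed, so $H\ge n/R$ on $\Sigma$. As $M(\Sigma)=nP(\Sh)/R$, we get $H\equiv n/R$ and $K\equiv(H/n)^n$. Thus $\Sigma$ is umbilic, and hence a capillary spherical cap.
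\end{proof}

\section{Mean convex hypersurfaces}\label{sec4}

\subsection{The area lost in the hull}
Define $R_*$ by $M_*=n\omega R_*^{n-1}$. Then \eqref{Mstar} says that $\PP(\Sh)\le\omega R_*^n$.

\begin{prop}\label{crit}
Let $\Sigma$ be mean convex. Suppose that $\Sh\subset x_0+\rho W$ with $x_0\in\Pi$ and $\rho\le\frac n{n-1}R_*$. Then \eqref{mink} holds, with equality only for capillary spherical caps.
\end{prop}

\begin{proof}
Write $M(\Sigma)=n\omega R^{n-1}$, so that $R\ge R_*$. We apply the first variation formulas for $\Sh$ and $G_*$ to $Y=x-x_0$. Since $H\ge H_*$ and $\ip{x-x_0}{\nu}\le\rho F(\nu)$,
\[
n\big(P(\Sh)-\PP(\Sh)\big)=\int_\Sigma(H-H_*)\ip{x-x_0}{\nu}\,dA\le\rho\,\big(M(\Sigma)-M_*\big).
\]
By the convexity of $t\mapsto t^{n/(n-1)}$,
\[
P(\Sh)\le\omega R_*^n+\frac n{n-1}\,\omega R_*\big(R^{n-1}-R_*^{n-1}\big)\le\omega R^n,
\]
which is \eqref{mink}. The last inequality is strict unless $R=R_*$. In that case $P(\Sh)=\PP(\Sh)$ by the first display, and Theorem \ref{thmA} applies.
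\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The capillary isoperimetric inequality \cite[Theorem 19.21]{Mag} states that $P(G)\ge\omega(|G|/\bt)^{n/(n+1)}$. Applied to $G_*$, it gives
\[
R_*\ge\big(|\Sh|/\bt\big)^{\frac1{n+1}}\ge\frac{n-1}n\rho .
\]
Now use Proposition \ref{crit}.
\end{proof}

\subsection{A mean width estimate}
From now on $n=2$, so that $\omega=\pi(1-\cos\theta)^2(2+\cos\theta)$. Let
\[
h(\xi):=\max_{x\in\Sh}\ip{x}{\xi},\qquad\bar h:=\frac1\omega\int_{\mathbb S_\theta}h .
\]
The number $\bar h$ is invariant under horizontal translations of $\Sigma$. Our aim is to prove that $R_*\ge\bar h$ for every $\theta\in(0,\pi)$.

\begin{lem}\label{steiner}
Let $S$ be a capillary surface with principal curvatures $\kappa_1,\kappa_2$, and let $G=\widehat S$. For $s>0$, put
\[
G_s:=(G+sW)\cap\X,\qquad G_{-s}:=\{y\in\X:(y+sW)\cap\X\subset G\}.
\]
Then
\[
P(G_{\pm s})\le\int_S(1\pm s\kappa_1)_+(1\pm s\kappa_2)_+F(\nu)\,dA\qquad\text{and}\qquad\int_SKF(\nu)\,dA\le\omega .
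\]
\end{lem}

\begin{proof}
Let $y\in\partial G_s\setminus\Pi$, and let $x\in G$ minimize $N(y-\cdot)$. Then $\xi=\nabla N(y-x)$ is an outer normal of $G$ at $x$. If $x\in\Pi$, then $\tau(\xi)\ge0$ as in the proof of Theorem \ref{thmA}, which contradicts $\ip{y-x}{e}<0$. So $x\in S\setminus\partial S$, $y=x+s\nabla F(\nu(x))$, and $1+s\kappa_i(x)\ge0$.

Next let $y\in\partial G_{-s}\setminus\Pi$. The set $(y+sW)\cap\X$ touches $S$ from inside at some point $x$. If $x\in\Pi$, then $\nu(x)=a\nabla N(x-y)+be$ with $a>0$ and $b\ge0$. Since $\ip{x-y}{e}>0$, \eqref{tau} gives $\tau(\nu(x))>0$, which is false. So $x\in S\setminus\partial S$, $y=x-s\nabla F(\nu(x))$, and $1-s\kappa_i(x)\ge0$.

In both cases the ball $x\pm sW$ touches $\partial G_{\pm s}$ at $y$ from one side. Hence the measure-theoretic normal at $y$, when it exists, is $\nu(x)$. The first inequality now follows from the area formula.

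For the second inequality, put $c=\cos\theta$ and $D=G\cap\Pi$, and let $\kappa$ be the curvature of $\partial D$ in $\Pi$. In $S$, this curve has geodesic curvature $c\kappa$ and normal curvature $\kappa\sin\theta$. We use the Gauss--Bonnet formula on $S$ and on $D$, together with the identity $\dive_S\big((H\,\mathrm{Id}-A)e^T\big)=-2K\ip{\nu}{e}$. They give
\[
\int_SK=2\pi\chi(S)-2\pi c\,\chi(D),\qquad\int_SK\ip{\nu}{e}=-\pi\sin^2\theta\,\chi(D).
\]
Thus $\int_SKF(\nu)=2\pi(\chi(S)-a\chi(D))$, where $a=c(3-c^2)/2\in(-1,1)$.

Suppose that $\partial S$ has $k\ge1$ components. Then $\chi(S)\le2-k$, because $S$ is connected, and $|\chi(D)-1|\le k-1$. Therefore $\int_SKF(\nu)\le2\pi(1-a)=\omega$.
\end{proof}

We need the regularity theory for capillary almost minimizers in $\R^3$, due to Taylor \cite{Tay} and De Philippis--Maggi \cite{DM1,DM2}, in the following form.

\smallskip
\noindent\textbf{(R)} \emph{Let $G_j\subset\overline{\R^3_+}$ be uniformly bounded sets such that $P(G_j)\le P(G')+\Lambda|G_j\triangle G'|$ for all bounded $G'$. Then the relative boundary of each $G_j$ is a compact $C^{1,\alpha}$ surface with boundary, which meets $\Pi$ at the angle $\theta$. A subsequence of these surfaces converges in $C^{1,\alpha}$ to a surface of the same kind.}
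\smallskip

The last assertion combines the compactness and $\varepsilon$-regularity theorems of \cite{DM1} with the absence of singular points in $\R^3$ \cite{DM2}.

\begin{prop}\label{concave}
The function $f(r)-\omega r^2$ is concave on $[0,\infty)$.
\end{prop}

\begin{proof}
Fix $r>0$ and put $\Lambda=4/r$. Choose smooth functions $g_j$ with
\[
\Lambda\mathbf 1_{E_r}\le g_j\le\Lambda\mathbf 1_{E_{r+1/j}}.
\]
Let $G_j$ minimize $P(G)-\int_Gg_j$ among bounded sets. Intersection with a large ball $RW$ does not increase this energy, so minimizers exist and can be taken in a fixed ball.

By (R) and Schauder theory, the relative boundary of $G_j$ is smooth, meets $\Pi$ at the angle $\theta$, and has $H=g_j\in[0,\Lambda]$. Along a subsequence it is described by graphs which are uniformly $C^{1,\alpha}$. The interior and conormal $W^{2,3}$ estimates for the mean curvature equation then give
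\begin{equation}\label{W23}
\sup_j\int_{\partial G_j\setminus\Pi}|A|^3\,dA<\infty .
\end{equation}

We claim that $G_j\supset E_r$. Let $x\in\Sh$ and $B=(x+rW)\cap\X$. We apply \eqref{cal} to $B$ and to $B\cap G_j$, with the field $Z(y)=(y-x)/r$, which satisfies $\ip{Z}{e}\ge0$ on $\Pi$. Together with submodularity, this gives
\[
P(G_j\cup B)-P(G_j)\le P(B)-P(B\cap G_j)\le\frac3r\,|B\setminus G_j| .
\]
Since $g_j=4/r$ on $B$, minimality forces $|B\setminus G_j|=0$. This proves the claim. Comparison with a set realizing $f(r)$ shows further that
\[
P(G_j)\le f(r)+\Lambda|E_{r+1/j}\setminus E_r|=f(r)+o(1).
\]

Now replace $G_j$ by its component containing the connected set $E_r$, and fill in the bounded components of the complement. This only deletes boundary components. The new set and its complement are connected, and the half-space is simply connected, so the remaining relative boundary $S_j$ is connected. It meets $\Pi$, because $E_r$ does. Hence Lemma \ref{steiner} applies to $S_j$, and $(G_j)_{\pm s}\supset E_{r\pm s}$ for $0<s<r$.

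First, $0\le H\le4/r$ and the arithmetic--geometric mean inequality give $f(r+s)\le(1+2s/r)^2f(r)$. As $f$ is nondecreasing, it is continuous on $(0,\infty)$. It is continuous at $0$ by Lemma \ref{deriv}.

Second, we have
\[
(1\pm s\kappa_1)_+(1\pm s\kappa_2)_+\le1\pm sH+s^2K+8s^3|A|^3 ,
\]
as one sees by distinguishing the cases $s|A|\le1$ and $s|A|>1$. We add the two inequalities of this form, use Lemma \ref{steiner} and \eqref{W23}, and let $j\to\infty$. The result is
\[
f(r+s)+f(r-s)-2f(r)\le2\omega s^2+C(r)s^3 .
\]
Thus the continuous function $f(r)-\omega r^2$ has nonpositive upper second symmetric derivative at every $r>0$. Such a function is concave.
\end{proof}

\begin{prop}\label{width}
For $n=2$ and every $\theta\in(0,\pi)$, we have $R_*\ge\bar h$.
\end{prop}

\begin{proof}
Let $\xi\in\mathbb S_\theta$ and $z=\xi+\cos\theta\,e$. Choose $x\in\Sh$ with $\ip{x}{\xi}=h(\xi)$. Since $\nabla N(z)=\xi/F(\xi)$, we have, uniformly in $\xi$,
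\[
N(tz-x)=t-\frac{h(\xi)}{F(\xi)}+O(1/t)\qquad\text{as }t\to\infty.
\]
For large $r$ the ball $x+rW$ contains $0$. Hence $E_r$ contains the points $tz$ with $0\le t\le r+h(\xi)/F(\xi)-C/r$.

Apply \eqref{cal} to the field $y/N(y)$, which is tangent to $\Pi$ and has divergence $2/N$. In the coordinates $(t,\xi)$ the volume element is $t^2F(\xi)\,dt\,d\xi$, so
\[
f(r)\ge\int_{E_r}\frac2N\ge\int_{\mathbb S_\theta}F\Big(r+\frac hF-\frac Cr\Big)^2\ge\omega r^2+2\omega\bar h\,r-C' .
\]
By Proposition \ref{concave}, the quotient $(f(r)-\omega r^2-f(0))/r$ is nonincreasing in $r$. It is therefore at least $2\omega\bar h$ for every $r>0$. Letting $r\to0$ and using Lemma \ref{deriv}, we obtain $2\omega R_*=M_*\ge2\omega\bar h$.
\end{proof}

\subsection{A circumradius estimate}
Let $\rho_\Sigma$ be the least $\rho$ such that $\Sh\subset x_0+\rho W$ for some $x_0\in\Pi$.

\begin{prop}\label{circ}
If $n=2$ and $\theta\le\pi/2$, then $\rho_\Sigma\le2\bar h$.
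\end{prop}

\begin{proof}
We may assume that $x_0=0$ and $\rho_\Sigma=1$. Put $c=\cos\theta\ge0$ and $s=\sin\theta$. The points of $\Sh\cap\partial W$ have the form
\[
(\sin\varphi\,u,\ \cos\varphi-c),\qquad u\in\mathbb S^1,\quad\varphi\in[0,\theta].
\]
If $\varphi=0$, every $u$ is allowed.

By the minimality of $\rho_\Sigma$, there are finitely many such points $x_i$, with data $(\varphi_i,u_i)$, for which $0$ lies in the convex hull of the $u_i$. Otherwise a small horizontal translation would move $\Sh$ into the interior of $W$. Hence $\mathbb S^1$ splits into arcs $I$ of length at most $\pi/2$, each having some $u_i$ as an endpoint. On such an arc, the mean of $\ip{u}{u_i}$ is at least $2/\pi$.

We use $h(\xi)\ge\ip{x_i}{\xi}$ on the sector $\{\xi=(\sin t\,u,\cos t):u\in I,\ 0\le t\le\theta\}$. The integral of $h$ over this sector is then at least $\frac{|I|}{2\pi}\psi(\varphi_i)$, where
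\[
\psi(\varphi):=4\sin\varphi\int_0^\theta\sin^2t\,dt+\pi s^2(\cos\varphi-c).
\]
It remains to show that $\psi\ge\omega/2$ on $[0,\theta]$. As $\psi$ is concave there, we only need to check the endpoints.

At $\varphi=0$, since $c\ge0$,
\[
\psi(0)=\pi(1-c)^2(1+c)\ge\tfrac\pi2(1-c)^2(2+c)=\omega/2 .
\]
At $\varphi=\theta$, we use $\omega=3\pi\int_0^\theta\sin^3t\,dt$ and substitute $\sin t=sy$. This gives
\[
\frac{\omega}{\psi(\theta)}=\frac{3\pi}4\cdot\frac{\int_0^1y^3(1-s^2y^2)^{-1/2}\,dy}{\int_0^1y^2(1-s^2y^2)^{-1/2}\,dy}.
\]
The last quotient is a weighted mean of $y$. Since $(1-s^2y^2)/(1-y^2)$ is nondecreasing in $y$, this mean is largest for $s=1$, where it equals $8/(3\pi)$. Thus $\omega\le2\psi(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Propositions \ref{circ} and \ref{width} give $\rho_\Sigma\le2\bar h\le2R_*$. The theorem now follows from Proposition \ref{crit}.
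\end{proof}

\begin{rem}\label{obtuse}
The restriction $\theta\le\pi/2$ enters only in Proposition \ref{circ}. So for $n=2$ and any $\theta\in(0,\pi)$, inequality \eqref{mink} and its equality case hold for every mean convex $\Sigma$ with $\rho_\Sigma\le2\bar h$. This condition involves only the convex hull of $\Sigma$, and caps have $\rho_\Sigma=\bar h$.

For obtuse angles the condition does not hold for all convex sets. For a vertical segment standing on $\Pi$, the corresponding ratio $\rho/\bar h$ is $(1-\cos\theta)(2+\cos\theta)>2$. This limits the method, but it gives no counterexample to \eqref{mink}.
\end{rem}

\end{document}
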